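\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Kernel averages and the small order limit]{Kernel averages and the small order limit of the regional fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Temgoua and Weth on the eigenvalues and eigenfunctions of the regional fractional Laplacian $(-\Delta)^s_\Omega$ as $s\to0^+$. It rests on one estimate, obtained by applying the weak maximum principle to the difference between an eigenfunction and a weighted average of it.
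\end{abstract}

\maketitle

\section{Introduction and main results}

Nonlocal operators on a bounded set describe particles which jump from one point of the set to another. A basic example is the regional fractional Laplacian $(-\Delta)^s_\Omega$, which is associated with censored and reflected stable processes \cite{BBC,GM}. This note is about the behavior of its spectrum when the order tends to zero.

For the Dirichlet fractional Laplacian, this limit is governed by the logarithmic Laplacian of Chen and Weth \cite{CW}. They treated the principal eigenvalue, and Feulefack, Jarohs and Weth \cite{FJW} went on to higher eigenvalues and to uniform convergence of eigenfunctions. The regional case was settled by Temgoua and Weth \cite{TW}. Our aim is a simpler proof of their main theorem.

We begin with some notation. Let $\Omega\subset\R^N$ be a bounded open Lipschitz set. For $s\in[0,1)$ put
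\[
\cD^s_\Omega u(x)=\mathrm{P.V.}\int_\Omega\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy .
\]
The regional fractional Laplacian of order $s\in(0,1)$ and the regional logarithmic Laplacian are $(-\Delta)^s_\Omega=c_{N,s}\cD^s_\Omega$ and $L^\Omega_\Delta=c_N\cD^0_\Omega$, where
\begin{equation}\label{constants}
c_{N,s}=\frac{s4^s\,\Gamma(\frac N2+s)}{\pi^{N/2}\,\Gamma(1-s)},\qquad
c_N=\frac{\Gamma(\frac N2)}{\pi^{N/2}}=\lim_{s\to0^+}\frac{c_{N,s}}{s}.
\end{equation}
As in \cite{TW}, eigenfunctions are meant in the weak sense. That is, with
\[
\cE_s(u,\phi)=\frac12\int_\Omega\int_\Omega\frac{(u(x)-u(y))(\phi(x)-\phi(y))}{|x-y|^{N+2s}}\,dx\,dy
\]
and $\bH^s=\{u\in L^2(\Omega):\cE_s(u,u)<\infty\}$, a function $u\in\bH^s\setminus\{0\}$ is an eigenfunction of $\cD^s_\Omega$ with eigenvalue $\lambda$ if
\begin{equation}\label{weak}
\cE_s(u,\phi)=\lambda\int_\Omega u\phi\,dx\qquad\text{for all }\phi\in\bH^s.
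\end{equation}
We call it normalized if $\|u\|_{L^2(\Omega)}=1$. The eigenvalues, repeated according to multiplicity, form a sequence $0=\lambda_{0,s}<\lambda_{1,s}\le\lambda_{2,s}\le\dots$, see Section~\ref{sec:prelim}. Thus $(-\Delta)^s_\Omega$ has the eigenvalues $\mu^\Omega_{n,s}=c_{N,s}\lambda_{n,s}$, and $L^\Omega_\Delta$ has the eigenvalues $\mu^\Omega_{n,0}=c_N\lambda_{n,0}$.

\begin{thm}[{\cite[Theorem 1.3]{TW}}]\label{main}
Let $\Omega\subset\R^N$ be a bounded open Lipschitz set, and let $n\in\N$.
\begin{itemize}
\item[(i)] As $s\to0^+$, we have $\mu^\Omega_{n,s}\to0$ and $\mu^\Omega_{n,s}/s\to\mu^\Omega_{n,0}$. So $s\mapsto\mu^\Omega_{n,s}$, extended by zero to $s=0$, has right derivative $\mu^\Omega_{n,0}$ there.
\item[(ii)] All eigenfunctions of $(-\Delta)^s_\Omega$, $s\in(0,1)$, and of $L^\Omega_\Delta$ belong to $C(\ov\Omega)$.
\item[(iii)] Let $s_k\to0^+$, and let $\xi_{n,s_k}$ be normalized eigenfunctions of $(-\Delta)^{s_k}_\Omega$ for $\mu^\Omega_{n,s_k}$. Then, along a subsequence, $\xi_{n,s_k}$ converges uniformly in $\ov\Omega$ to a normalized eigenfunction $\xi_n$ of $L^\Omega_\Delta$ for $\mu^\Omega_{n,0}$.
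\end{itemize}
\end{thm}

The subsequence in (iii) is implicit in \cite[Theorem 1.3]{TW} and explicit in \cite[Theorem 5.4]{TW}, from which that result is derived. It cannot be avoided, since the signs of the $\xi_{n,s_k}$ are arbitrary. As (iii) applies to every subsequence, the whole sequence converges uniformly whenever it converges in $L^2(\Omega)$.

We use the Lipschitz assumption only through the following consequence of the uniform cone property \cite[Theorem 1.2.2.2]{Gr}: there is $\kappa>0$ with
\begin{equation}\label{density}
|\Omega\cap B_r(x)|\ge\kappa r^N\qquad\text{for }x\in\ov\Omega,\ 0<r\le1 .
\end{equation}
Hence Theorem~\ref{main} holds for all bounded open sets satisfying \eqref{density}.

Our tool is the averaging operator
\begin{equation}\label{average}
A_\delta u(x)=\frac1{\gamma_\delta(x)}\int_\Omega j_\delta(x-y)u(y)\,dy,\qquad
\gamma_\delta(x)=\int_\Omega j_\delta(x-y)\,dy,
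\end{equation}
where $j_\delta(z)=\max\{|z|,\delta\}^{-N}$ and $\delta>0$. It does not depend on $s$, and it maps $L^2(\Omega)$ continuously into $C(\ov\Omega)$. The next result says that it approximates eigenfunctions of small order at a uniform rate.

\begin{thm}\label{approx}
Suppose that $\diam\Omega\le1$, and let $\Lambda>0$. There are $C>0$ and $\delta_0\in(0,\frac14]$, depending only on $N$, $\Omega$ and $\Lambda$, with the following property. If $s\in[0,1)$ and $u$ is a normalized eigenfunction of $\cD^s_\Omega$ with eigenvalue $\lambda\le\Lambda$, then $\|u\|_{L^\infty(\Omega)}\le C$. If moreover $\delta\in(0,\delta_0]$ and $s\le\delta$, then
\begin{equation}\label{key}
\|u-A_\delta u\|_{L^\infty(\Omega)}+\cE_s(u-A_\delta u,u-A_\delta u)\le\frac{C}{\log(1/\delta)} .
\end{equation}
\end{thm}

The two terms in \eqref{key} replace the two substantial parts of the proof in \cite{TW}. The first turns $L^2$-convergence into uniform convergence by the triangle inequality. It takes the place of the equicontinuity theorem \cite[Theorem 5.5]{TW}, which is proved by contradiction through oscillation estimates and needs a pointwise bound on $\cD^s_\Omega u$. The second shows that Lipschitz functions are dense in $\bH^0$. In \cite{TW}, density comes from the Dirichlet theory of \cite{CW} by way of a logarithmic Hardy inequality. Given density, the eigenvalues converge by monotonicity and the min-max principle.

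Two ideas in the proof of Theorem~\ref{approx} are borrowed. Splitting the kernel at a scale $\delta$ to get an $L^\infty$-bound is the $\delta$-decomposition of \cite{FJW}, used in the regional setting in \cite[Theorem 4.1]{TW}. Averages weighted by a truncated kernel were used by Jarohs and Weth \cite[Lemma 2.2]{JW} to prove compactness in $L^2$. What we add is the observation that $u-A_\delta u$ solves the same split equation as $u$, with a right-hand side that is bounded \emph{independently of $\delta$}. Interior continuity for operators of order near zero has been obtained by other methods, based on growth lemmas, in \cite{KM,JKW}.

The remaining claim, continuity at a \emph{fixed} order $s>0$, plays no role in our passage to the limit. In \cite{TW} it is quoted from the boundary H\"older estimate of Audrito, Felipe-Navarro and Ros-Oton \cite[Theorem 1.3]{AFR}. A reader who accepts that reference may stop at the end of Section~\ref{sec:conv}. We give a direct proof in Appendix~\ref{sec:fixed}, so that no regularity theorem has to be quoted.

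Section~\ref{sec:prelim} collects the elementary properties of $A_\delta$ and sets up the eigenvalue problem. Theorem~\ref{approx} is proved in Section~\ref{sec:bounds}, and Theorem~\ref{main} in Section~\ref{sec:conv}.

\section{Preliminaries and functional setting}\label{sec:prelim}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\Lip(v)$ for the Lipschitz constant of $v$ on $\ov\Omega$, and $\omega$ for the measure of the unit sphere in $\R^N$. We also put $k_s(z)=|z|^{-N-2s}$ and $t^\pm=\max\{\pm t,0\}$. By Fatou's lemma, $\bH^s$ is a Hilbert space with norm $(\|u\|_2^2+\cE_s(u,u))^{1/2}$. It contains the Lipschitz functions, and with $u$ it contains $(u-c)^\pm$ for $c\in\R$.

The map $u\mapsto\tau^{-N/2}u(\cdot/\tau)$ takes normalized eigenfunctions of $\cD^s_\Omega$ to those of $\cD^s_{\tau\Omega}$ and multiplies the eigenvalue by $\tau^{-2s}$. This factor tends to $1$ as $s\to0$, so Theorem~\ref{main} is invariant under dilations. \emph{From now on we assume that $\diam\Omega\le1$.} Then
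\begin{equation}\label{monotone}
\bH^s\subset\bH^0\qquad\text{and}\qquad\cE_0(u,u)\le\cE_s(u,u)\quad\text{for }u\in\bH^s .
\end{equation}

\begin{lemma}\label{lem:average}
Let $\delta\in(0,\frac14]$ and $u\in L^2(\Omega)$. Then:
\begin{itemize}
\item[(i)] $\gamma_\delta\ge m_\delta:=N\kappa\log(1/\delta)$ on $\ov\Omega$;
\item[(ii)] $m_\delta\|A_\delta u\|_\infty\le\|\gamma_\delta A_\delta u\|_\infty\le\delta^{-N}|\Omega|^{1/2}\|u\|_2$;
\item[(iii)] if $u$ is bounded, then $\|A_\delta u\|_\infty\le\|u\|_\infty$ and $\Lip(A_\delta u)\le2N\delta^{-1}\|u\|_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $j_\delta(z)=N\int_\delta^\infty 1_{\{|z|<r\}}r^{-N-1}dr$, condition \eqref{density} gives
\[
\gamma_\delta(x)\ge N\int_\delta^1|\Omega\cap B_r(x)|\,r^{-N-1}dr\ge m_\delta\qquad\text{for }x\in\ov\Omega .
\]
Part (ii) follows from (i) and $j_\delta\le\delta^{-N}$. For (iii), note that $j_\delta$ is positive and Lipschitz, with $|\nabla j_\delta|\le N\delta^{-1}j_\delta$ a.e. Hence \eqref{average} defines a $C^1$ function $A_\delta u$ on all of $\R^N$. It satisfies $|A_\delta u|\le\|u\|_\infty$ and
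\[
|\nabla A_\delta u(x)|=\frac1{\gamma_\delta(x)}\Bigl|\int_\Omega\nabla j_\delta(x-y)\bigl(u(y)-A_\delta u(x)\bigr)dy\Bigr|\le\frac{2N}{\delta}\|u\|_\infty .\qedhere
\]
\end{proof}

For $\delta\in[0,\frac14]$, with $j_0=k_0$, we have $k_s\ge j_\delta$ on the unit ball. So the remainder form
\[
\cR_{s,\delta}(u,\phi)=\frac12\int_\Omega\int_\Omega(u(x)-u(y))(\phi(x)-\phi(y))\,(k_s-j_\delta)(x-y)\,dx\,dy
\]
has a nonnegative kernel. We have $\cR_{s,0}=\cE_s-\cE_0$, while for $\delta>0$ the symmetry of $j_\delta$ gives
\begin{equation}\label{split}
\cE_s(u,\phi)=\cR_{s,\delta}(u,\phi)+\int_\Omega\gamma_\delta\,(u-A_\delta u)\,\phi\,dx\qquad\text{for }u,\phi\in\bH^s .
\end{equation}

\begin{lemma}\label{lem:remainder}
If $s,\delta\in[0,\frac14]$, $v$ is Lipschitz and $\phi\in\bH^s$, then
\[
|\cR_{s,\delta}(v,\phi)|\le\omega\,(4s+\delta)\Lip(v)\,\|\phi\|_1 .
\]
\end{lemma}

\begin{proof}
Since $|\phi(x)-\phi(y)|\le|\phi(x)|+|\phi(y)|$, the left-hand side is at most $\Lip(v)\|\phi\|_1$ times
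\[
\int_{|z|<1}|z|\,(k_s-j_\delta)(z)\,dz\le\omega\Bigl(\int_0^1r^{-2s}dr-\int_\delta^1dr\Bigr)=\omega\Bigl(\frac{2s}{1-2s}+\delta\Bigr).\qedhere
\]
\end{proof}

We next recall why the spectrum is discrete, following \cite{JW}. By Jensen's inequality,
\[
m_\delta\|u-A_\delta u\|_2^2\le\int_\Omega\int_\Omega(u(x)-u(y))^2j_\delta(x-y)\,dx\,dy\le2\cE_s(u,u).
\]
The operator $A_\delta$ has a bounded kernel, so it is compact on $L^2(\Omega)$. As $m_\delta\to\infty$ for $\delta\to0$, the embedding $\bH^s\hookrightarrow L^2(\Omega)$ is a norm limit of compact operators and is therefore compact, for every $s\in[0,1)$. By the spectral theorem, the eigenfunctions of $\cD^s_\Omega$ span a dense subspace of $\bH^s$, and
\begin{equation}\label{minmax}
\lambda_{n,s}=\min_{\substack{V\subset\bH^s\\ \dim V=n+1}}\ \max_{\substack{v\in V\\ \|v\|_2=1}}\cE_s(v,v),\qquad n=0,1,2,\dots
\end{equation}
The eigenvalue $\lambda_{0,s}=0$ is simple, because $\cE_s(u,u)$ vanishes exactly for constant $u$.

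\section{Uniform bounds and proof of Theorem \ref{approx}}\label{sec:bounds}

We need the weak maximum principle in the following form.

\begin{lemma}\label{lem:max}
Let $s\in[0,1)$, $\delta\in(0,\frac14]$ and $\lambda\le m_\delta/2$, and put
\[
\cB(w,\phi)=\cR_{s,\delta}(w,\phi)+\int_\Omega(\gamma_\delta-\lambda)\,w\phi\,dx .
\]
If $w\in\bH^s$ and $K\ge0$ satisfy $|\cB(w,\phi)|\le K\|\phi\|_1$ for all $\phi\in\bH^s$, then
\[
\|w\|_\infty\le\frac{2K}{m_\delta}\qquad\text{and}\qquad\cE_s(w,w)\le\frac{8|\Omega|K^2}{m_\delta}.
\]
\end{lemma}

\begin{proof}
Note that $\gamma_\delta-\lambda\ge\gamma_\delta/2\ge m_\delta/2$. Let $c=2K/m_\delta$ and $\phi=(w-c)^+$. Then $w\phi=\phi^2+c\phi$, and $\cR_{s,\delta}(w,\phi)\ge0$ because $\phi$ is a nondecreasing function of $w$. Hence
\[
K\|\phi\|_1\ge\cB(w,\phi)\ge\frac{m_\delta}2\|\phi\|_2^2+K\|\phi\|_1 ,
\]
so $w\le c$. In the same way $-w\le c$. Finally, $(w(x)-w(y))^2\le2w(x)^2+2w(y)^2$ gives
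\[
\cE_s(w,w)\le\cR_{s,\delta}(w,w)+2\int_\Omega\gamma_\delta w^2dx\le4\cB(w,w)\le4K|\Omega|\,c .\qedhere
\]
\end{proof}

Applying this lemma twice, we can now give the

\begin{proof}[Proof of Theorem \ref{approx}]
Choose $\delta_0\in(0,\frac14]$ with $m_{\delta_0}\ge2\Lambda$. Then $\lambda\le m_\delta/2$ for all $\delta\in(0,\delta_0]$. By \eqref{split}, the eigenvalue equation \eqref{weak} reads
\begin{equation}\label{eq-u}
\cB(u,\phi)=\int_\Omega\gamma_\delta\,(A_\delta u)\,\phi\,dx\qquad\text{for all }\phi\in\bH^s .
\end{equation}
First take $\delta=\delta_0$. Lemmas~\ref{lem:average}(ii) and \ref{lem:max} yield
\[
\|u\|_\infty\le M:=2\delta_0^{-N}|\Omega|^{1/2}/m_{\delta_0}.
\]

Now let $\delta\in(0,\delta_0]$ with $s\le\delta$. The function $A_\delta u$ is Lipschitz, so it lies in $\bH^s$. When we subtract $\cB(A_\delta u,\phi)$ from both sides of \eqref{eq-u}, the large coefficient $\gamma_\delta$ cancels on the right:
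\[
\cB(u-A_\delta u,\phi)=\lambda\int_\Omega(A_\delta u)\,\phi\,dx-\cR_{s,\delta}(A_\delta u,\phi).
\]
By Lemmas~\ref{lem:average}(iii) and \ref{lem:remainder}, it follows that
\[
|\cB(u-A_\delta u,\phi)|\le\Bigl(\Lambda M+5\omega\delta\cdot\frac{2NM}{\delta}\Bigr)\|\phi\|_1=(\Lambda+10N\omega)M\,\|\phi\|_1 .
\]
This constant does not depend on $s$ or $\delta$. Since $m_\delta=N\kappa\log(1/\delta)$, Lemma~\ref{lem:max} with $w=u-A_\delta u$ gives \eqref{key}.
\end{proof}

\section{Convergence of eigenvalues and eigenfunctions}\label{sec:conv}

We first record what Theorem~\ref{approx} says for $s=0$.

\begin{cor}\label{cor:dense}
The eigenfunctions of $\cD^0_\Omega$ belong to $C(\ov\Omega)$, and the Lipschitz functions are dense in $\bH^0$.
\end{cor}

\begin{proof}
If $u$ is an eigenfunction of $\cD^0_\Omega$, then by \eqref{key} the Lipschitz functions $A_\delta u$ converge to $u$ in $L^\infty(\Omega)$ and in $\bH^0$ as $\delta\to0$. The eigenfunctions span a dense subspace of $\bH^0$.
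\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $\eps>0$. Approximate the first $n+1$ eigenfunctions of $\cD^0_\Omega$ in $\bH^0$ by Lipschitz functions. This gives an $(n+1)$-dimensional space $V$ of Lipschitz functions with $\cE_0(v,v)\le(\lambda_{n,0}+\eps)\|v\|_2^2$ for $v\in V$. Since $V$ is finite-dimensional, Lemma~\ref{lem:remainder} with $\delta=0$ provides a constant $C_V$ such that $\cE_s(v,v)\le\cE_0(v,v)+C_Vs\|v\|_2^2$ for $v\in V$ and $s\le\frac14$. By \eqref{monotone} and \eqref{minmax},
\[
\lambda_{n,0}\le\lambda_{n,s}\le\lambda_{n,0}+\eps+C_Vs\qquad\text{for }s\le\tfrac14 .
\]
Hence $\lambda_{n,s}\to\lambda_{n,0}$ as $s\to0^+$, and (i) follows from \eqref{constants}.

(ii) For $L^\Omega_\Delta$ this is Corollary~\ref{cor:dense}. For $s>0$ the eigenfunctions are bounded by Theorem~\ref{approx}, so the known fixed-order result, Proposition~\ref{prop:fixed} below, applies with $f=\lambda u$.

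(iii) Write $u_k=\xi_{n,s_k}$. We may assume that $s_k\le\frac14$, and by (i) we have $\Lambda:=\sup_k\lambda_{n,s_k}<\infty$ and $\lambda_{n,0}\le\Lambda$. By \eqref{monotone}, $\cE_0(u_k,u_k)\le\Lambda$. Thus, along a subsequence, $u_k\to\xi_n$ weakly in $\bH^0$ and strongly in $L^2(\Omega)$, and $\|\xi_n\|_2=1$. For Lipschitz $v$, Lemma~\ref{lem:remainder} gives
\[
\lambda_{n,s_k}\int_\Omega u_kv\,dx=\cE_0(u_k,v)+\cR_{s_k,0}(v,u_k)=\cE_0(u_k,v)+O(s_k).
\]
So $\cE_0(\xi_n,v)=\lambda_{n,0}\int_\Omega\xi_nv\,dx$. By density this holds for all $v\in\bH^0$, which means that $\xi_n$ is an eigenfunction of $L^\Omega_\Delta$ for $\mu^\Omega_{n,0}$.

Now fix $\delta\in(0,\delta_0]$. As soon as $s_k\le\delta$, we may apply \eqref{key} to both $u_k$ and $\xi_n$. Together with Lemma~\ref{lem:average}(ii), this gives
\begin{align*}
\|u_k-\xi_n\|_\infty&\le\|u_k-A_\delta u_k\|_\infty+\|A_\delta\xi_n-\xi_n\|_\infty+\|A_\delta(u_k-\xi_n)\|_\infty\\
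&\le\frac{2C}{\log(1/\delta)}+\frac{|\Omega|^{1/2}}{\delta^Nm_\delta}\,\|u_k-\xi_n\|_2 .
\end{align*}
Letting $k\to\infty$ and then $\delta\to0$, we obtain $\|u_k-\xi_n\|_\infty\to0$. By (ii), this is uniform convergence in $\ov\Omega$.
\end{proof}

\appendix
\section{Continuity at a fixed positive order}\label{sec:fixed}

On Lipschitz domains, the following statement is contained in \cite[Theorem 1.3]{AFR}. The proof below is a qualitative version of De Giorgi's level set method. It uses the additional nonlocal term in the energy inequality, as in \cite{CCV,Co}, and a lower bound for the kernel integrated over the complement of a set, as in \cite[Lemma 6.1]{DPV}.

\begin{prop}\label{prop:fixed}
Let $s\in(0,1)$ and $f\in L^\infty(\Omega)$. If $u\in\bH^s\cap L^\infty(\Omega)$ satisfies $\cE_s(u,\phi)=\int_\Omega f\phi\,dx$ for all $\phi\in\bH^s$, then $u$ has a representative in $C(\ov\Omega)$.
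\end{prop}

\begin{proof}
Suprema and infima are essential ones, and $c,c_0,C$ denote positive constants depending only on $N$, $s$ and $\Omega$. For $x_0\in\ov\Omega$ put $\Omega_r=\Omega\cap B_r(x_0)$. The limits of $\sup_{\Omega_r}u$ and $\inf_{\Omega_r}u$ as $r\to0$ are upper and lower semicontinuous in $x_0$, respectively, and $u$ lies between them at its Lebesgue points. So it suffices to show that they agree.

Suppose that they differ at some $x_0$. Replacing $u$ by $au+b$ with a suitable $a\ne0$, we may assume that they equal $1$ and $-1$ and, by \eqref{density}, that $G_r=\Omega_r\cap\{u\le0\}$ has measure at least $\kappa r^N/2$ for arbitrarily small $r$. Fix $\eps\in(0,\frac12)$, and choose $L>0$ with $u(x)\le1+\eps+L|x-x_0|$ a.e.\ in $\Omega$. Take one of the above radii $r$, small in terms of $\eps$, $L$, $f$, $s$ and $\Omega$, and set
\[
h(x)=2\eps\min\Bigl\{1,\frac{|x-x_0|}r\Bigr\}+L|x-x_0|,\qquad w=u-h-1+\eps .
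\]
Then $w\le0$ outside $\Omega_r$, $w\le-\frac12$ on $G_r$, and $\sup_\Omega w\ge\eps$. Moreover, as $r$ is small,
\begin{equation}\label{h-bound}
\int_\Omega(h(x)-h(y))^2k_s(x-y)\,dy\le C(\eps^2r^{-2s}+L^2)\le C\eps^2r^{-2s}\qquad\text{for }x\in\Omega .
\end{equation}

For $t\in[0,\eps)$ let $v=(w-t)^+$ and $E=\{w>t\}$. Up to a null set $E\subset\Omega_r$, and $|E|>0$. Integrating only over $y\in G_r$ in the double integral below, we find
\begin{align*}
\cE_s(w,v)&=\cE_s(v,v)+\int_\Omega\int_\Omega v(x)\,(w(y)-t)^-k_s(x-y)\,dy\,dx\\
&\ge\cE_s(v,v)+c_0r^{-2s}\|v\|_1 .
\end{align*}
On the other hand, $v(x)-v(y)=0$ unless $x\in E$ or $y\in E$. So the equation, Young's inequality and \eqref{h-bound} give
\[
\cE_s(w,v)=\int_\Omega fv\,dx-\cE_s(h,v)\le\|f\|_\infty\|v\|_1+\tfrac12\cE_s(v,v)+C\eps^2r^{-2s}|E| .
\]
For small $r$ we have $\|f\|_\infty\le\frac12c_0r^{-2s}$, and therefore
\begin{equation}\label{caccioppoli}
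\cE_s(v,v)+r^{-2s}\|v\|_1\le C\eps^2r^{-2s}|E| .
\end{equation}
Next, $\rho=(2|E|/\kappa)^{1/N}$ is at most $1$ for small $r$, so \eqref{density} gives $|(\Omega\setminus E)\cap B_\rho(x)|\ge|E|$ for $x\in\Omega$. Hence
\begin{equation}\label{faber-krahn}
\cE_s(v,v)\ge\int_Ev(x)^2\int_{\Omega\setminus E}k_s(x-y)\,dy\,dx\ge\frac{|E|\,\|v\|_2^2}{\rho^{N+2s}}\ge\frac{c\,\|v\|_1^2}{|E|^{1+2s/N}} .
\end{equation}

The function $\Phi(t)=r^{-N}\|(w-t)^+\|_1$ is positive and Lipschitz on $[0,\eps)$, and $-\Phi'=r^{-N}|E|$ a.e. By \eqref{caccioppoli} and \eqref{faber-krahn},
\[
\Phi(0)\le C,\qquad\Phi\le C\eps^2(-\Phi'),\qquad\Phi\le C\eps\,(-\Phi')^{1+s/N}.
\]
The product of the last two inequalities is $\Phi^2\le C\eps^3(-\Phi')^p$ with $p=2+s/N\in(2,3)$. Equivalently, $-(\Phi^{1-2/p})'\ge c\,\eps^{-3/p}$ a.e.\ in $(0,\eps)$. Integration yields
\[
c\,\eps^{1-3/p}\le\Phi(0)^{1-2/p}\le C .
\]
Since $p<3$, this is false for small $\eps$.
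\end{proof}

\end{document}
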